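# A short proof of Derdzinski's theorem on harmonic curvature in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski proved that a four-manifold with harmonic curvature either belongs to one of five familiar local types or has, on a dense open set, four distinct Ricci eigenvalues and orthogonal coordinates that diagonalize its curvature. In the second case its connection and curvature satisfy explicit polynomial equations. We give a much shorter proof of the full result. Apart from textbook facts, it uses only the analyticity of such metrics.

## 1. Introduction

Let $(M,g)$ be a connected oriented Riemannian four-manifold with harmonic curvature, $\operatorname{div}R=0$. Equivalently, the scalar curvature $s$ is constant and $b=\operatorname{Ric}-sg/4$ is a Codazzi tensor, that is, $\nabla b$ is totally symmetric. Completeness is not assumed.

Call $g$ **standard** if every point has a neighbourhood of one of the following types.

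- (I) Einstein.
- (II) Conformally flat with constant scalar curvature.
- (III) The product of an interval and a conformally flat three-manifold of constant scalar curvature.
- (IV) A product of two surfaces of constant curvature.
- (V) $(h\times h^c)/(K+c)^2$, where $h^c$ is a surface metric of constant curvature $c$, and $h$ is a surface metric whose curvature $K$ satisfies $K+c\ne0$ and
$$(K+c)^3+3(K+c)\Delta K-6|dK|^2=\text{const}.\tag{1}$$

Throughout, the letters $i,j,k,l$ denote **distinct** elements of $\{1,2,3,4\}$, and there is no summation convention. For an orthonormal frame $e_1,\dots,e_4$, let $K_{ij}=R(e_i,e_j,e_i,e_j)$ be the sectional curvatures. Put $\lambda_i=b(e_i,e_i)$ and $\sigma_{ij}=W(e_i,e_j,e_i,e_j)$, where $W$ is the Weyl tensor.

**Theorem** (Derdzinski [D2, Theorems 1.2 and 1.3]). *Suppose that $g$ is not standard. Near each point of a dense open set $U\subset M$ there is a real-analytic orthonormal frame with the following properties.*

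**(a)** *It diagonalizes $\operatorname{Ric}$, and $[e_i,e_j]=F_{ji}e_i-F_{ij}e_j$ for some functions $F_{ij}$. Thus the $e_i$ are the normalized coordinate fields of orthogonal coordinates.*

**(b)** *It diagonalizes $R$: each $e_i\wedge e_j$ is an eigenvector of the curvature operator.*

**(c)** *$\operatorname{Ric}$ has four distinct eigenvalues at every point of $U$.*

**(d)** *Put*
$$H_{ij}=F_{kl}F_{lj}+F_{lk}F_{kj}-F_{kj}F_{lj},$$
$$Z_{ijk}=(\lambda_i-\lambda_j)\sigma_{ij}+(\lambda_j-\lambda_k)\sigma_{jk}+(\lambda_k-\lambda_i)\sigma_{ki},$$
*and let $Z_l=Z_{ijk}$ when $(i,j,k,l)$ is an even permutation. Then*
$$\lambda_1+\dots+\lambda_4=0,\qquad \sigma_{ij}=\sigma_{ji}=\sigma_{kl},\qquad \sigma_{ij}+\sigma_{ik}+\sigma_{il}=0,\tag{2}$$
$$Z_{kli}H_{ji}=Z_{klj}H_{ij},\quad\text{equivalently}\quad H_{ij}Z_i+H_{ji}Z_j=0,\tag{3}$$
$$\operatorname{rank}\begin{bmatrix}H_{12}&H_{13}&H_{14}&0&0&0&1\\ H_{21}&0&0&H_{23}&H_{24}&0&1\\ 0&H_{31}&0&H_{32}&0&H_{34}&1\\ 0&0&H_{41}&0&H_{42}&H_{43}&1\end{bmatrix}\le3.\tag{4}$$

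### Previous work

Non-standard metrics exist [DP]. The only earlier proof of the theorem that I know is the original one in [D2], and the recent papers [DPS, LW] quote the result from there. That proof relies on earlier classification results, notably those of [D1]. It obtains (a), (b) and (d) in §§8–13, and (c) in §§14–17. References to [D2] use the numbering of its arXiv version.

### What is new

The statement is Derdzinski's; the contribution here is the simpler proof.

1. **Part (c).** The four sections of elimination in [D2] are replaced by an argument along a single curve (§5). Two first integrals make a difference of Weyl eigenvalues satisfy two linear differential equations with polynomial coefficients. Inspecting poles shows that it vanishes. No case distinction on the transverse derivatives of the repeated Ricci eigenvalue is needed.
2. **The hardest case of (a).** The table of curvature components in [D2, §§10–11] is replaced by two Bochner identities and the observation that one structure equation is affine in a Ricci eigenvalue (Proposition 4).
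3. **One lemma serves (a), (c) and (d).** The two-part Lemma 3 replaces the thirteen identities of [D2, Lemma 8.3], and it also gives the nonvanishing needed for (4).
4. **No earlier classification theorem is assumed.** What is needed from [D1] is proved in §§2–3.

From [D2] I keep the frame equations, the division of (a) into cases, and several intermediate identities, including those of Lemma 3. The constant ratio in Proposition 4, the outline of Proposition 5 and the elimination in §6 also come from there. All of these are proved below.

### Facts used

A metric with $\operatorname{div}R=0$ is real-analytic in suitable coordinates [DG]. For an analytic metric, the local and restricted holonomy groups coincide [KN, Chapter II, Theorem 10.8].

Hence, if $g$ has a nontrivial parallel distribution on some open set, it is a product near every point. The factors have Codazzi Ricci tensors, so $g$ is of type (III) or (IV). Likewise, if $b$ or $W$ vanishes on an open set, then $g$ is of type (I) or (II).

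**From now on $g$ is not standard**, so none of these situations occurs. Open sets are nonempty, and are taken connected in local arguments.

## 2. The frame and its equations

For an orthonormal frame $e_i$ with dual coframe $\theta^i$, write $D_i$ for differentiation along $e_i$, and put
$$\omega_{ij}(X)=g(\nabla_Xe_i,e_j),\qquad \Gamma_{ijk}=\omega_{jk}(e_i),\qquad F_{ij}=\omega_{ij}(e_j).$$
If the frame diagonalizes $b$, then
$$(\nabla_Xb)(e_i,e_i)=X\lambda_i,\qquad(\nabla_Xb)(e_i,e_j)=(\lambda_i-\lambda_j)\,\omega_{ij}(X).\tag{5}$$

The next lemma goes back to Bourguignon [Bo] and Derdzinski [D1].

**Lemma 1.** *Near each point of a dense open set, $b\neq0$ and some analytic orthonormal frame diagonalizes $R$, hence also $\operatorname{Ric}$ and $W$, and satisfies (2).*

*Proof.* On $\Lambda^2=\Lambda^+\oplus\Lambda^-$ we have $R=W+B+s/12$, where $B(X\wedge Y)=\frac12(bX\wedge Y+X\wedge bY)$. The operator $W$ preserves $\Lambda^\pm$ and is trace-free on each, while $B$ interchanges them.

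Differentiating the Codazzi equation shows that the cyclic sum of $R(X,Y)bZ$ vanishes. So the tensor $R(X,Y,bZ,V)+R(X,Y,Z,bV)$, which is skew in each pair, satisfies the first Bianchi identity. It is therefore symmetric under exchange of the pairs. This says that $BR=RB$, so $BW=WB$.

The eigenvalues of $B$ are the half-sums of pairs of eigenvalues of $b$. Suppose that $B|_{\Lambda^+}$ has rank one on an open set. Then $b$ has spectrum $(\lambda,\lambda,-\lambda,-\lambda)$ with $\lambda\ne0$. In an eigenframe, (5) gives $D_i\lambda_j=(\nabla_{e_j}b)(e_i,e_j)=0$ whenever $\lambda_i=\lambda_j$, so $\lambda$ is constant. By (5) again, $(\nabla_Xb)(Y,Z)=0$ when $Y,Z$ lie in the same eigenspace. There are only two eigenspaces, so total symmetry gives $\nabla b=0$. The eigenspaces are then parallel, which is excluded.

Thus the rank is at least two on a dense open set. Near each point of a smaller dense open set, choose an analytic orthonormal frame $\eta_1^+,\eta_2^+,\eta_3^+$ of $\Lambda^+$ that diagonalizes $W$ and $B^2$, with $B\eta_1^+,B\eta_2^+\neq0$. The $B\eta_a^+$ are mutually orthogonal, so $B\eta_a^\pm=\beta_a\eta_a^\mp$ for an analytic orthonormal frame $\eta_a^-$ of $\Lambda^-$.

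Each $\eta_a^-$ is an eigenvector of $W$ with the same eigenvalue as $\eta_a^+$. For $a=1,2$ this follows from $BW=WB$, and then for $a=3$ from the vanishing of the traces. Hence the six bivectors $\eta_a^+\pm\eta_a^-$ are eigenvectors of $R$. By the covering $SO(4)\to SO(3)\times SO(3)$, they are, up to sign, the bivectors $\sqrt2\,e_i\wedge e_j$ of an analytic orthonormal frame. The functions $\sigma_{ij}=\sigma_{kl}$ are the common eigenvalues of $W^\pm=W|_{\Lambda^\pm}$, so (2) holds. ∎

We use such frames from now on. They satisfy
$$K_{ij}=\sigma_{ij}+\tfrac12(\lambda_i+\lambda_j)+\tfrac{s}{12},\tag{6}$$
$$d\theta^i=\sum_m\omega_{im}\wedge\theta^m,\qquad d\omega_{ij}=\sum_m\omega_{im}\wedge\omega_{mj}-K_{ij}\,\theta^i\wedge\theta^j.\tag{7}$$
Harmonicity of the curvature gives
$$D_i\lambda_j=(\lambda_i-\lambda_j)F_{ij},\tag{8}$$
$$D_k\sigma_{ij}=(\sigma_{kj}-\sigma_{ij})F_{ki}+(\sigma_{ki}-\sigma_{ij})F_{kj},\tag{9}$$
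$$(\lambda_j-\lambda_k)\Gamma_{ijk}\ \text{ and }\ (\sigma_{jl}-\sigma_{kl})\Gamma_{ijk}\ \text{ are symmetric in } i,j,k.\tag{10}$$
The statements about $\lambda$ follow from (5). For those about $\sigma$, note that $W$ satisfies the second Bianchi identity, because $b$ is Codazzi and $s$ is constant. In our frame this reads
$$d\sigma_{ij}\wedge\theta^i\wedge\theta^j=\sum_{m\ne i,j}\Big[(\sigma_{mj}-\sigma_{ij})\,\omega_{im}\wedge\theta^m\wedge\theta^j+(\sigma_{im}-\sigma_{ij})\,\omega_{jm}\wedge\theta^i\wedge\theta^m\Big].$$
Evaluating on $(e_k,e_i,e_j)$ gives (9), and evaluating on $(e_k,e_l,e_j)$ gives the rest of (10).

## 3. The Weyl eigenvalues are distinct

The following result is due to Derdzinski [D1].

**Proposition 2.** *No two of $\sigma_{12},\sigma_{13},\sigma_{14}$ agree on an open set.*

*Proof.* Otherwise we may assume that $\sigma_{12}=\sigma\ne0$ and $\sigma_{13}=\sigma_{14}=-\sigma/2$ on an open set. We show that $g$ is of type (V) near every point of $M$.

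*Step 1: a conformal product.* Put $f=(3\sigma)^{1/3}$, and let $\{i,j\}$ be $\{1,2\}$ or $\{3,4\}$. Then (10) gives $\Gamma_{ijk}=0$, and (9) for $D_k\sigma_{il}$ gives $F_{ki}=-D_k\log|f|$. Thus
$$g(\nabla_XY,Z)=g(X,Y)\,Z\log|f|$$
whenever $X,Y$ lie in one of the plane fields $\langle e_1,e_2\rangle$, $\langle e_3,e_4\rangle$ and $Z$ lies in the other. So both plane fields are totally geodesic, and hence parallel, for $\hat g=f^2g$.

Locally, then, $\hat g=h_1\times h_2$ is a product of surface metrics, with curvatures $x$ and $y$, say. Its simple Weyl eigenvalue is $(x+y)/3$. By conformal invariance this equals $\sigma/f^2=f/3$, so $f=x+y$. With derivatives and norms taken in $\hat g$, the conformal change formulas give
$$f^3+3f\Delta f-6|df|^2=s/2,\qquad fb=\text{the trace-free part of }f\,\widehat{\operatorname{Ric}}+2\hat\nabla df.\tag{11}$$

*Step 2: one factor has constant curvature.* Suppose that $dx\neq0\neq dy$ on an open set. Differentiating the first equation of (11) once along each factor gives
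$$d(x^2+\Delta x)\otimes dy+dx\otimes d(y^2+\Delta y)=0.$$
Hence $\Delta x=-x^2+ax+c_1$ and $\Delta y=-y^2-ay+c_2$ for some constants $a,c_1,c_2$. The variables in (11) now separate. We get $|dx|^2=Q(x)$, where $Q$ is a polynomial of degree three with
$$Q'(x)=\Delta x-\varepsilon,\qquad \varepsilon=(c_1-c_2)/2.$$
The Hessian of $x$ on the first factor therefore has eigenvalues $Q'/2$ and $Q'/2+\varepsilon$. Bochner's formula
$$\tfrac12\Delta|dx|^2=|\hat\nabla dx|^2+\langle d\Delta x,dx\rangle+x|dx|^2$$
becomes $aQ+\varepsilon Q'+2\varepsilon^2=0$. Comparing degrees gives $a=\varepsilon=0$.

Thus $2\hat\nabla dx=(c_1-x^2)h_1$, and likewise $2\hat\nabla dy=(c_1-y^2)h_2$. Then $f\,\widehat{\operatorname{Ric}}+2\hat\nabla df=(xy+c_1)\hat g$, so $b=0$, which is excluded. We may therefore assume that $y=c$ is constant on an open set $V$. By (11), $g$ is of type (V) there.

*Step 3: continuation to all of $M$.* By analyticity of their characteristic polynomials, $W^+$ and $W^-$ have a common spectrum $(\sigma,-\sigma/2,-\sigma/2)$ everywhere, with $\sigma$ continuous. On $\Omega=\{\sigma\ne0\}$ the function $f$ is analytic. So is the pair of plane fields, since it is determined by the simple eigenlines of $W^\pm$.

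Let $\gamma:[0,1]\to M$ be a smooth path starting in $V$, with $\gamma([0,1))\subset\Omega$. By analytic continuation, near each $\gamma(t)$ with $t<1$ the plane fields are $\hat g$-parallel and the second factor has curvature $c$. So there $g$ is of type (V), and is a warped product with warping function $\phi=1/|f|$.

The sectional curvature of $g$ on a fibre plane is $(c-|d\phi|_g^2)/\phi^2$. Curvature is bounded along $\gamma$, so $|d\phi|_g^2\le|c|+C\phi^2$ on $\gamma([0,1))$. By Gronwall's inequality $\phi$ stays bounded, and hence $\gamma(1)\in\Omega$. Thus no path from $V$ leaves $\Omega$, and $g$ is of type (V) near every point. This is a contradiction. ∎

From now on we work in the dense open set where Lemma 1 applies and the three Weyl eigenvalues are distinct.

## 4. Proof of (a) and (b)

Call the index $l$ **twisted** at a point if $\Gamma_{ijk}\ne0$ there. By (10), this does not depend on the order of $i,j,k$. We must show that no index is twisted.

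Call $l$ **collinear** if the three points $(\sigma_{il},\lambda_i)$, $i\ne l$, lie on a line:
$$\lambda_i=\rho+q\,\sigma_{il}\quad(i\ne l).\tag{12}$$
In that case $\lambda_l=-3\rho$. If $q\ne0$, the three $\lambda_i$ are distinct. If $q=0$, they are equal and nonzero. Dividing the two expressions in (10) shows that *a twisted index is collinear*.

**Lemma 3.**

(i) *If $k$ and $l$ are collinear at a point, then $\lambda_k+\lambda_l=0$ there. Hence at most two indices are collinear at any point.*

(ii) *If $l$ is collinear on an open set, then $\lambda_iF_{il}=0$ there for all $i\ne l$.*

*Proof.* (i) Let $q$ and $q'$ be the slopes for $l$ and $k$. By (2),
$$\lambda_i-\lambda_j=q(\sigma_{il}-\sigma_{jl})=q'(\sigma_{jl}-\sigma_{il}),$$
so $q'=-q$. Then $\lambda_k-\lambda_i=q(\sigma_{kl}-\sigma_{il})=\lambda_j-\lambda_l$. As $b$ is trace-free, $\lambda_k+\lambda_l=0$. Three collinear indices would force $b=0$.

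(ii) Apply $D_i$ to $\lambda_j=\rho+q\sigma_{jl}$ and use (8), (9) and (2). The terms containing $F_{ij}$ cancel, leaving
$$(D_i\rho-q\sigma_{il}F_{il})+\sigma_{jl}\,(D_iq-2qF_{il})=0.$$
The two choices of $j$ give different values of $\sigma_{jl}$, so both brackets vanish. Thus $D_i\rho=(\lambda_i-\rho)F_{il}$. But (8) for $\lambda_l=-3\rho$ gives $-3D_i\rho=(\lambda_i+3\rho)F_{il}$. Hence $4\lambda_iF_{il}=0$. ∎

**Proposition 4.** *Two indices cannot be twisted at the same point.*

*Proof.* Suppose that 3 and 4 are twisted at a point, and hence on an open set. In this proof $\{i,j\}=\{1,2\}$ and $k\in\{3,4\}$. By Lemma 3(i), the indices 1 and 2 are not twisted, and
$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(\lambda,-\lambda,\mu,-\mu).$$
Since $b\ne0$, the slopes $q_3,q_4$ in (12) are nonzero. So $\lambda\ne0$ and $N:=\mu^2-\lambda^2\ne0$.

*Step 1: the connection forms.* Lemma 3(ii) gives $F_{ik}=0$ and $\mu F_{34}=\mu F_{43}=0$. Thus $\omega_{ki}$ vanishes on $e_3$ and $e_4$, and $\mu\,\omega_{34}=0$. By (8), $\mu$ is constant.

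Define $p_k,t_k$ by $D_k\lambda=Np_k$ and $(\nabla_{e_k}b)(e_1,e_2)=Nt_k$. Then $t_3t_4\ne0$, because 3 and 4 are twisted. By (5) and the symmetry of $\nabla b$,
$$\omega_{k1}=(\lambda_k+\lambda)(p_k\theta^1+t_k\theta^2),\qquad \omega_{k2}=(\lambda_k-\lambda)(t_k\theta^1-p_k\theta^2).\tag{13}$$

*Step 2: the vectors $(p_k,t_k)$ are proportional and have constant lengths.* As $b$ is a trace-free Codazzi tensor, commuting derivatives gives the usual formula
$$(\Delta b)(e_k,e_k)=\sum_{m\ne k}(\lambda_k-\lambda_m)K_{km}.$$
Differentiating $(\nabla_Xb)(e_k,e_k)=0$ and using (5) shows that the left side equals $-2\sum_m(\lambda_k-\lambda_m)|\omega_{km}|^2$. With (13) we obtain
$$2\lambda_kK_{34}+(\lambda_k-\lambda)K_{1k}+(\lambda_k+\lambda)K_{2k}+4\lambda_kN(p_k^2+t_k^2)=0.\tag{14}$$
If $\mu=0$, this says that $K_{1k}=K_{2k}$ for both $k$. Then $\operatorname{Ric}(e_1,e_1)=\operatorname{Ric}(e_2,e_2)$, contrary to $\lambda\ne0$. So $\mu\ne0$ and $\omega_{34}=0$. Equation (7) for $d\omega_{34}$ now yields
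$$K_{34}=0,\qquad p_3t_4=p_4t_3.$$

By (6) and (12), for all $m\ne k$,
$$K_{mk}=\Big(\frac12+\frac1{q_k}\Big)(\lambda_m+\lambda_k)+\Big(\frac s{12}-\frac{2\lambda_k}{3q_k}\Big).$$
Since $K_{34}=0=\lambda_3+\lambda_4$, the last bracket vanishes. In particular $q_k$ is constant. Now (14) reads $\frac12+\frac1{q_k}+2\lambda_k(p_k^2+t_k^2)=0$. Therefore
$$(p_k,t_k)=c_k\,(p,t),$$
where $c_3,c_4$ are nonzero constants and $p,t$ are functions with $p^2+t^2=1$ and $t\ne0$.

*Step 3: $p=0$.* Put $\xi^1=p\theta^1+t\theta^2$ and $\xi^2=t\theta^1-p\theta^2$, so that $\omega_{ki}=c_k(\lambda_k+\lambda_i)\xi^i$. On the pair $(e_1,e_2)$, equation (7) for $d\omega_{ki}$ says
$$d\lambda_i\wedge\xi^i+(\lambda_k+\lambda_i)\,d\xi^i=(\lambda_k+\lambda_j)\,\omega_{ij}\wedge\xi^j.$$
This is affine in $\lambda_k$ and holds for the two values $\pm\mu$. It therefore holds with $-\lambda_i$ in place of $\lambda_k$:
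$$\big(d\lambda_i\wedge\xi^i+2\lambda_i\,\omega_{ij}\wedge\xi^j\big)(e_1,e_2)=0.$$
By (8), $2\lambda\omega_{12}(e_1)=D_2\lambda$ and $2\lambda\omega_{12}(e_2)=-D_1\lambda$. The cases $i=1,2$ thus become
$$tD_1\lambda-pD_2\lambda=0,\qquad pD_1\lambda+tD_2\lambda=0.$$
Hence $D_1\lambda=D_2\lambda=0$. By (13), the $e_k$-component of $[e_1,e_2]$ is $2\lambda t_k$. So
$$0=[e_1,e_2]\lambda=2\lambda N(c_3^2+c_4^2)\,pt,$$
and $p=0$.

*Step 4: the contradiction.* We now have
$$\nabla_{e_1}e_k=t_k(\lambda_k-\lambda)e_2,\qquad \nabla_{e_2}e_k=t_k(\lambda_k+\lambda)e_1,\qquad\nabla_{e_3}e_k=\nabla_{e_4}e_k=0.$$
The identity $\operatorname{Ric}(X,Y)=\operatorname{div}\nabla_XY-X(\operatorname{div}Y)-\operatorname{tr}(\nabla X\circ\nabla Y)$ gives
$$\operatorname{Ric}(e_3,e_4)=2t_3t_4(\lambda^2+\mu^2)\ne0.$$
But the frame diagonalizes $\operatorname{Ric}$. ∎

**Proposition 5.** *Suppose that 1, 2, 3 are nowhere twisted on an open set. Then neither of the following holds throughout that set:*

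(α) *4 is twisted;*

(β) $\lambda_1=\lambda_2=\lambda_3$.

*Proof.* Assume (α) or (β). Then (12) holds with $l=4$. Let $\{i,j,k\}=\{1,2,3\}$, and write $\sigma_i=\sigma_{i4}$ and $\kappa_i=F_{4i}$. By hypothesis,
$$\omega_{4i}=\kappa_i\theta^i-F_{i4}\theta^4,\qquad \omega_{ij}(e_4)=0.$$
After shrinking the set, either $q\equiv0$, or $q$ has no zeros and 4 is twisted.

We claim that all $F_{i4}$ vanish. If $q=0$, this is Lemma 3(ii). If $q\neq0$, we may assume locally that $\lambda_1\lambda_2\ne0$, so that $F_{14}=F_{24}=0$. Equation (7) for $d\omega_{41}$, evaluated on $(e_2,e_4)$, then gives $F_{34}\Gamma_{231}=0$. This proves the claim.

So $\omega_{4i}=\kappa_i\theta^i$, and (7) becomes
$$\big(d\kappa_i+(\kappa_i^2+K_{i4})\theta^4\big)\wedge\theta^i+\sum_{m\le3}(\kappa_i-\kappa_m)\,\omega_{im}\wedge\theta^m=0.$$
Evaluating on $(e_4,e_i)$ and on $(e_j,e_k)$ shows that
$$K_{i4}=-D_4\kappa_i-\kappa_i^2,\qquad (\kappa_j-\kappa_k)\Gamma_{ijk}\text{ is symmetric in }i,j,k.\tag{15}$$
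Also $K_{i4}=(1+q/2)\sigma_i-\rho+s/12$ by (6). Hence *if the three functions $\kappa_i$ coincide, then $q=-2$*.

If $q=0$, then (8) gives $D_4\rho=-4\rho\kappa_i$ with $\rho\ne0$. The $\kappa_i$ coincide, which is a contradiction.

If $q\ne0$, then 4 is twisted, so (15) and (10) give $\kappa_i=\kappa+\psi\sigma_i$ for some functions $\kappa,\psi$. With $\Sigma=\sigma_1^2+\sigma_2^2+\sigma_3^2$, equation (9) gives
$$D_4\sigma_i=D_4\sigma_{jk}=-3\kappa\sigma_i+\psi(3\sigma_i^2-\Sigma).$$
The equation $D_4\lambda_i=(\lambda_4-\lambda_i)\kappa_i$ therefore becomes
$$4q\psi\,\sigma_i^2+(D_4q-2q\kappa+4\rho\psi)\,\sigma_i+(D_4\rho+4\rho\kappa-q\psi\Sigma)=0.$$
A quadratic with three distinct roots is zero, so $\psi=0$ and $D_4q=2q\kappa$. The $\kappa_i$ coincide, so $q=-2$, and hence $\kappa=0$. Thus $e_4$ is parallel, which is excluded. ∎

Being twisted is an open condition, so Propositions 4 and 5 show that no index is twisted anywhere. Therefore
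$$\omega_{ij}=F_{ij}\theta^j-F_{ji}\theta^i,\qquad \nabla_{e_i}e_j=F_{ji}e_i,\qquad[e_i,e_j]=F_{ji}e_i-F_{ij}e_j.$$
Each distribution $\ker\theta^i$ is integrable, so locally $\theta^i$ is a multiple of some $dx^i$. This proves (a) and (b).

Equations (7) now reduce to Lamé's equations:
$$D_iF_{jk}=(F_{ji}-F_{jk})F_{ik},\tag{16}$$
$$D_iF_{ij}+D_jF_{ji}+F_{ij}^2+F_{ji}^2+F_{ki}F_{kj}+F_{li}F_{lj}=-K_{ij}.\tag{17}$$

## 5. Proof of (c)

It suffices to show that no two of the $\lambda_i$ agree on an open set. We can then take $U$ to be the part of our dense open set where they are all distinct.

Suppose that $\lambda_1=\lambda_2=\lambda$ on an open set. Let $i\in\{1,2\}$ and $k\in\{3,4\}$, and put
$$u=\lambda_3-\lambda,\qquad v=\lambda_4-\lambda,\qquad T=\sigma_{23}-\sigma_{24}.$$
The Weyl eigenvalues are distinct, so $T\ne0$. By Proposition 5(β), we may shrink the set so that $uv\ne0$.

**Step 1: reduction to one direction.** By (8), $D_i\lambda=0$ and $F_{k1}=F_{k2}=:G_k$. By (16), $D_iG_k=0$. Since $u+v=-4\lambda$, equation (8) also gives
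$$D_iu=-uF_{i3},\qquad D_iv=-vF_{i4},\qquad uF_{i3}+vF_{i4}=0.\tag{18}$$
Subtracting (17) for the pair $(2,k)$ from (17) for $(1,k)$ gives
$$(D_1F_{1k}+F_{1k}^2-F_{12}F_{1k})-(D_2F_{2k}+F_{2k}^2-F_{21}F_{2k})=\begin{cases}T,&k=3,\\-T,&k=4.\end{cases}\tag{19}$$

Put $w=1/u+1/v$. Applying $D_i$ to the last equation of (18) gives
$$uD_iF_{i3}+vD_iF_{i4}=uF_{i3}^2+vF_{i4}^2=w(D_iu)^2.$$
Adding the two equations (19) with weights $u$ and $v$ therefore yields
$$2w\big((D_1u)^2-(D_2u)^2\big)=(u-v)T.\tag{20}$$
Applying $D_2$ to $uF_{13}+vF_{14}=0$ and using (16) yields
$$w\,D_1u\,D_2u=0.\tag{21}$$

If $u\equiv v$, then $u=v=-2\lambda$, all $F_{ik}$ vanish by (18), and (19) gives $T=0$. So we may shrink the set to have $u\ne v$. By (20) and (21), $u+v\ne0$ and exactly one of $D_1u,D_2u$ is nonzero.

After shrinking again and possibly exchanging $e_1$ and $e_2$, we have $D_1u\ne0=D_2u$. Then $F_{23}=F_{24}=0\neq F_{13}$. By (16), $0=D_1F_{23}=F_{21}F_{13}$, so $F_{21}=0$ as well.

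**Step 2: two first integrals.** Restrict to one integral curve of $e_1$, and write a prime for $D_1$. Put
$$f=F_{12},\quad p=F_{13},\quad r=F_{14},\quad\sigma=\sigma_{12},\quad C=G_3^2+G_4^2+\lambda+s/12.$$
Both $C$ and $u+v$ are constant along the curve. Equations (19), (17) and (9) give
$$p'+p^2-fp=T,\qquad r'+r^2-fr=-T,\qquad f'+f^2=-\sigma-C,\tag{22}$$
$$\sigma_{23}'=-Tf+(\sigma-\sigma_{23})p,\qquad \sigma_{24}'=Tf+(\sigma-\sigma_{24})r.\tag{23}$$
It follows that
$$X=\sigma_{23}+C+fp,\qquad Y=\sigma_{24}+C+fr$$
satisfy $X'=-pX$ and $Y'=-rY$. Since $u'=-pu$ and $v'=-rv$, *the ratios $X/u$ and $Y/v$ are constant along the curve*.

**Step 3: two linear equations for $T$.** As $u'\ne0$, we can use $x=(u-v)/(u+v)$ as a parameter on the curve. Then $u$ and $v$ are constant multiples of $1+x$ and $1-x$. So $X$ and $Y$ are polynomials in $x$ of degree at most one, and
$$p=-\frac{x'}{1+x},\qquad r=\frac{x'}{1-x}.$$
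Put $P=1-x^2$ and $\delta=r-p$. These formulas and (20) give
$$x'=\tfrac12P\delta,\qquad p+r=x\delta,\qquad 2xT=P\delta^2.\tag{24}$$
Taking the difference and the sum of $X$ and $Y$, we get
$$f\delta=T-L,\qquad\sigma=xT+Q,\tag{25}$$
where $L=X-Y$ and $Q=2C-X-Y-xL$ are polynomials in $x$ with $\deg L\le1$ and $\deg Q\le2$.

By (22), (24) and (25), $\delta'=-T-L-x\delta^2$. Differentiating the last equation of (24) with respect to $x$ gives
$$(xT)_x=-x\delta^2+2\delta'=-6x^2T/P-2T-2L,$$
that is,
$$xP\,T_x+3(1+x^2)\,T=-2PL.\tag{A}$$

Next add the two equations (23), using $\sigma_{23}=(T-\sigma)/2$ and $\sigma_{24}=-(T+\sigma)/2$. This gives $\sigma'=-\frac12\delta(3x\sigma+T)$, or $P\sigma_x=-3x\sigma-T$. Substituting $\sigma=xT+Q$, we obtain
$$xP\,T_x+2(1+x^2)\,T=-PQ_x-3xQ.\tag{B}$$

**Step 4: the contradiction.** Subtracting (B) from (A) shows that $(1+x^2)T$ is a polynomial of degree at most three. So $T$ is a rational function of $x$. Equation (A) holds on an interval, and hence as an identity of rational functions.

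If $T$ had a pole at $x=\pm\sqrt{-1}$, then $xPT_x$ would have a double pole there, while the other terms of (A) are polynomials. Hence $T$ is a polynomial of degree at most one. Setting $x=\pm1$ in (A) gives $T(1)=T(-1)=0$. So $T=0$, a contradiction. This proves (c). ∎

## 6. Proof of (d)

Equations (2) were proved in Lemma 1. For (3), fix $i,j,k,l$ and put
$$E=D_kF_{lk}-D_lF_{kl},\qquad h_m=F_{kl}F_{lm}+F_{lk}F_{km}-F_{km}F_{lm}\quad(m=i,j).$$
Thus $h_i=H_{ji}$ and $h_j=H_{ij}$. For a function $\phi$, the Hessian component $\phi_{;kl}=D_kD_l\phi-F_{lk}D_k\phi$ is symmetric in $k,l$. We use this to compute $E$ in two ways.

First, (8), (16) and $\operatorname{tr}b=0$ give
$$\lambda_{m;kl}=(\lambda_k-\lambda_l)(F_{kl}F_{lm}-F_{lk}F_{km})-(\lambda_k+\lambda_l-2\lambda_m)F_{km}F_{lm}\quad(m=i,j),$$
$$\lambda_{k;kl}=(\lambda_l-\lambda_k)(D_kF_{lk}-3F_{kl}F_{lk})+2\sum_{m=i,j}(\lambda_k-\lambda_m)F_{lk}F_{km}.$$
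Exchanging $k$ and $l$ in the last formula gives $\lambda_{l;kl}$. The four expressions add up to zero, so
$$(\lambda_k-\lambda_l)E=(\lambda_k+\lambda_l-2\lambda_i)h_i+(\lambda_k+\lambda_l-2\lambda_j)h_j.\tag{26}$$

Second, write $\sigma=\sigma_{ij}$, $\alpha=\sigma_{ik}=\sigma_{jl}$ and $\beta=\sigma_{il}$, so that $\sigma+\alpha+\beta=0$. By (9),
$$D_l\alpha=(\sigma-\alpha)F_{li}+(\beta-\alpha)F_{lk}.$$
Differentiating along $e_k$, with (9) and (16), gives
$$\alpha_{;kl}=(\beta-\alpha)(D_kF_{lk}-3F_{kl}F_{lk})+3\sigma h_i+2(\alpha-\sigma)(F_{kl}F_{li}+F_{lk}F_{kj}+F_{kj}F_{li}).$$
The simultaneous exchange $i\leftrightarrow j$, $k\leftrightarrow l$ fixes $\sigma,\alpha,\beta$, the left side and the last term. Subtracting the exchanged equation gives
$$(\alpha-\beta)E=3\sigma(h_i-h_j).\tag{27}$$

By (2),
$$2Z_{kli}=3\sigma(\lambda_k-\lambda_l)-(\alpha-\beta)(\lambda_k+\lambda_l-2\lambda_i),$$
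$$2Z_{klj}=3\sigma(\lambda_k-\lambda_l)+(\alpha-\beta)(\lambda_k+\lambda_l-2\lambda_j).$$
Multiply (26) by $\alpha-\beta$, multiply (27) by $\lambda_k-\lambda_l$, and subtract. The result is $Z_{kli}h_i=Z_{klj}h_j$, the first form of (3). If $(i,j,k,l)$ is even, then $Z_{kli}=Z_j$ and $Z_{klj}=-Z_i$, which gives the second form.

Each term $(\lambda_i-\lambda_j)\sigma_{ij}$ occurs in $Z_k$ and $Z_l$ with opposite signs, so $Z_1+\dots+Z_4=0$. Together with (3), this says that the row vector $(Z_1,\dots,Z_4)$ annihilates the matrix in (4).

Finally, by (2), $Z_l$ is up to sign the determinant with rows $(1,\sigma_{il},\lambda_i)$, $i\ne l$. It vanishes exactly when $l$ is collinear. By Lemma 3(i) the row vector is nonzero, and (4) follows. This completes the proof of the theorem. ∎
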